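\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Power-Law Decay and Fractal Residue in Nucleation and Growth Processes in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nucleation and growth in $d$ dimensions when each domain of the metastable phase (M-phase) is consumed at a velocity $v=\mu x/\tau$, where $x$ is its linear size and $\tau$ its mean nucleation time. On the line, Hassan and Kurths found from a rate equation that this law gives an algebraic decay governed by a fractal dimension $d_f$. We prove that for every $d$ and every $\mu>0$ the M-phase almost surely decays with exponent $1-d_f/d$, where $d_f$ is both the Hausdorff and the box dimension of the set that is never transformed. This dimension is non-random and lies strictly between $0$ and $d$. We also find that the line is exceptional: as $\mu\to0$, the codimension $d-d_f$ is of order $\mu$ for $d=1$, but of order $1/\log(1/\mu)$ for all $d\ge2$.
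\end{abstract}

\maketitle

A metastable phase (M-phase) commonly disappears because seeds of a stable phase (S-phase) appear in it at random and then spread. Crystallizing melts, switching ferroelectrics and replicating DNA are all described in these terms, usually by the Kolmogorov-Johnson-Mehl-Avrami (KJMA) model \cite{kjma}. If seeds appear at unit rate per unit volume and grow as balls with a constant velocity $v_0$, the fraction left at time $t$ is
\begin{equation}
\exp\Big[-\frac{\omega}{d+1}v_0^dt^{d+1}\Big],
\end{equation}
where $\omega$ is the volume of the unit ball. In one dimension the size distributions of both phases are known as well \cite{oned}.

A natural question is what replaces this law when the velocity responds to the state of the M-phase. Hassan and Kurths \cite{hk} let an interval of length $x$ shrink at the rate $mx/\tau(x)=mx^2$. Their rate equation gives the decay $t^{-(1-d_f)}$, with $d_f$ read off from the mean number of intervals. Lahiri {\it et al.} \cite{lahiri} later confirmed this by simulation, again for $d=1$. Both works argue that the line already displays the qualitative behaviour of all dimensions. Their method, like the theory of fragmentation with loss of mass \cite{loss}, needs a fragment to be described by a single number.

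The higher-dimensional results known to us concern other situations. A velocity prescribed as an integrable function of time leaves a Poisson cutout set, whose dimension and emptiness are well studied \cite{cutout}; the exact criterion for covering by independent balls is due to Zhou \cite{zhou}. Growth that stops on contact has been treated by scaling theory and simulation \cite{dodds}. Shape-dependent fragmentation has been analysed for convex cells and for rectangles \cite{shape}. None of these covers the law $v\propto x/\tau$ for $d\ge2$, where the radii depend on the whole configuration and the domains are non-convex and can be arbitrarily thin.

In this paper we treat that law in every dimension. We call a bounded component of the complement of finitely many closed balls a {\it cavity}. The M-phase starts as a cavity, for instance one left by an earlier stage of KJMA growth, and evolves as follows.
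\begin{itemize}
\item[{\it i)}] Nucleation attempts form a Poisson process of unit rate in space and time. An attempt that falls in the M-phase becomes a point-like seed of S-phase.
\item[{\it ii)}] A {\it domain}, that is, a connected component $D$ of the M-phase, has volume $|D|$, size $x=|D|^{1/d}$ and mean nucleation time $\tau=1/|D|$. Its whole boundary retreats with normal velocity
\begin{equation}\label{law}
v(D)=\mu x/\tau=\mu|D|^{1+1/d}.
\end{equation}
\item[{\it iii)}] When a domain breaks up, each piece continues with its own velocity.
\end{itemize}
For $d=1$ this is the model of Ref.~\cite{hk} with $m=2\mu$. Let $M(t)$ be the M-phase, $\Phi(t)$ its volume, $N(t)$ the number of domains and ${\cal R}=\bigcap_tM(t)$ the residue. Our results are the following.

\medskip\noindent
{\bf Theorem 1.} {\it For every $d\ge1$ and $\mu>0$ there is a number $d_f=d_f(d,\mu)$, with $0<d_f<d$, such that for almost every initial cavity, with probability one,
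\begin{equation}\label{main}
\Phi(t)=t^{-(1-d_f/d)+o(1)},\qquad N(t)=t^{d_f/d+o(1)},\qquad \dim_H{\cal R}=\dim_B{\cal R}=d_f .
\end{equation}}

\noindent
{\bf Theorem 2.} {\it For $d\ge2$ there are $c,C>0$, depending only on $d$, such that for all small $\mu$
\begin{equation}\label{log}
\frac{c}{\log(1/\mu)}\le d-d_f\le\frac{C}{\log(1/\mu)} .
\end{equation}}

\noindent
Here $\dim_H$ and $\dim_B$ are the Hausdorff and box dimensions, and ``almost every'' refers to Lebesgue measure on the centres and radii of the initial balls.

The proof has eight steps. After describing the geometry in {\it (a)}, we show in {\it (b)} that even the thinnest cavity has round descendants, and in {\it (c)} that a round domain can forget its past. Steps {\it (d)}--{\it (f)} then give Theorem 1, and {\it (g)}--{\it (h)} give Theorem 2. Regeneration \cite{regen} and the use of an embedded Galton-Watson process to capture a growth rate \cite{biggins} are classical devices. Throughout, $B(x,r)$ is an open ball and $c,C$ are positive constants that may change from line to line. Distinct domains evolve independently, and the rules are unchanged if lengths are multiplied by $\xi$ and times by $\xi^{-d}$.

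\medskip
{\it (a)} We first follow one line of descent, that is, a nested family of domains $D(t)$. Its velocity never increases, and we call $u=\int_0^tv(D(s))ds$ its {\it depth}. For a seed $y_i$ that fell in the line, let $u_i$ be the depth at its birth. For an initial ball with centre $y_i$, let $-u_i$ be its radius. In both cases we speak of the ball $i$, and we put
\begin{equation}
T_i(x)=u_i+|x-y_i|,\qquad T(x)=\min_iT_i(x).
\end{equation}
Then $D(t)$ is a component of $\{T>u\}$, and $\rho(x)=T(x)-u$ is the distance from $x\in D(t)$ to its boundary. Attempts that missed the line, Avrami's phantoms \cite{kjma}, may be included in the minimum without changing $D(t)$, because $u+|x-y|\ge T(x)$ whenever $x\in D$ and $y\notin D$.

Call a local maximum $z$ of $T$ in $\{T>u\}$ a {\it peak}, and call the ball $i$ {\it active} at $z$ if $T_i(z)=T(z)$. Every domain contains a peak. If $w\neq0$ and $\nabla T_i(z)\cdot w\ge0$, then $T_i$ strictly increases from $z$ in the direction $w$. Hence, at a peak,
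\begin{equation}\label{sharp}
\mbox{for every $w\neq0$ some active ball has }\nabla T_i(z)\cdot w<0 .
\end{equation}
This has two consequences. First, $T$ falls off at least linearly near $z$. Without further seeds, the domain of $z$ therefore has diameter $O(r)$ as $r=T(z)-u\to0$, so that $\dot r=-O(r^{d+1})$ and $r$ stays positive. Thus every domain has descendants at all times and $N(t)$ never decreases. Second, some $d+1$ active gradients are affinely independent, so $(z,T(z))$ is a nondegenerate solution $(x,h)$ of $d+1$ equations $|x-y_i|^2=(h-u_i)^2$. By B\'ezout's theorem,
\begin{equation}\label{bezout}
\mbox{a function $T$ built from $k$ balls has at most $(2k)^{d+1}$ peaks.}
\end{equation}

\medskip
{\it (b)} Call a domain $D$ {\it round} if it contains a ball of radius $f_0|D|^{1/d}$. We now show that {\it there are $f_0,p>0$, depending only on $d$ and $\mu$, such that every cavity has a round descendant with probability at least $p$.} The idea is to follow a peak and let at most $d+1$ successive seeds close its long directions one by one.

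Take a peak and choose the origins and the scale so that $z=0$, $T(0)=0$ and initially $u=-1$. All centres then satisfy $|y_i|\ge1$, so the functions $T_i-|x|^2$ and $T-|x|^2$ are concave on $B(0,1/2)$. Write $-u=r=e^{-\sigma}$ and $f=r|D|^{-1/d}$, where $D\supset B(0,r)$ is the domain of $0$. Seeds fall in $D$ at the rate $f/\mu$ per unit $\sigma$.

A seed is {\it near} if it falls in $B(0,3r)$ and {\it far} otherwise. A far seed has $T_i>r>T$ on $B(0,r)$ and changes nothing there. By Eq.~(\ref{sharp}), $f$ stays bounded below until the first near seed. Near seeds have rate at least $\omega f^{d+1}/\mu$, so one does arrive, and it is uniformly distributed in $D\cap B(0,3r)$. Given a small $\eta>0$, call the radius $r$ {\it good} if
\begin{equation}\label{good}
r\le\eta\qquad\mbox{and}\qquad T(x)\le-r^2/2\quad\mbox{for }\eta r\le|x|\le r .
\end{equation}
We claim that if $f_0$ is small in terms of $d,\mu,\eta$, then with probability at least $1/2$ either $f$ reaches $f_0$ before the first near seed, or that seed arrives at a good radius.

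To see this, use the initial $T$ to define
\[
\psi(\ell)=\min_{|w|=1}\frac{\ell^2-T(\ell w)}{\ell},\qquad 0<\ell\le1/2 .
\]
This function is continuous, and by concavity it is nondecreasing with values in $[0,3/2]$. The conditions $r\le\eta$ and $\psi(\eta r)\ge r/\eta$ imply Eq.~(\ref{good}). Let ${\cal B}$ be the set of $\sigma\ge0$ at which one of them fails.

Let $\Lambda(r)\ge r/3$ be the largest $\ell\le1/2$ with $\ell\psi(\ell)\le r/2$. Then $T\ge-r/2$ on some segment of length $\Lambda(r)$ issuing from $0$. If the last far seed came at radius $r'$, the part of this segment in $B(0,r')$ is unaffected, whence $|D|\ge cr^{d-1}\min(\Lambda(r),r')$. Stop the process at the first near seed or when $f$ reaches $f_0$, and let $q(\sigma)$ be the mean rate of seeds. Since $f\le\sqrt{f_0f}$ until then,
\[
q(\sigma)\le C\sqrt{f_0}\Big[F(\sigma)+\int_0^\sigma e^{-(\sigma-\sigma')/2d}q(\sigma')d\sigma'\Big],\qquad F=\big(r/\Lambda(r)\big)^{1/2d},
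\]
as for a subcritical self-exciting process \cite{aghawkes}. Multiply by $\varphi(\sigma)=\exp[-{\rm dist}(\sigma,{\cal B})/4d]$, use $\varphi(\sigma)\le\varphi(\sigma')e^{(\sigma-\sigma')/4d}$, and integrate from $0$ to any finite limit. For small $f_0$ the last term is absorbed on the left, which gives
\begin{equation}\label{bad}
\int_{\cal B}q\,d\sigma\le C\sqrt{f_0}\int_0^\infty\varphi F\,d\sigma .
\end{equation}

It remains to bound the last integral independently of $T$. For $n\ge-2$ let $E_n$ be the set of $\sigma$ with $e^n\le\Lambda(r)/r<e^{n+1}$. Let $\sigma_n\le\infty$ be the infimum of those $\sigma\ge\log2$ with $\psi(e^{-\sigma})<e^{-n-2}$. On $E_n$ either $\Lambda=1/2$ or $\psi(\Lambda)=r/2\Lambda>e^{-n-2}$, so $E_n\subset[0,\sigma_n+n+1]$. On the other hand, ${\cal B}$ contains no $\sigma$ with $n+2+\log(1/\eta)<\sigma<\sigma_n-\log(1/\eta)$. Therefore
\[
\int_0^\infty\varphi F\,d\sigma\le\sum_{n\ge-2}e^{-n/2d}\big[2n+3+2\log(1/\eta)+8d\big]<\infty ,
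\]
and Eq.~(\ref{bad}) proves the claim.

We next record the progress made by near seeds. In the above units, a peak has {\it rank $k$ with constant $\lambda>0$} if there are active balls $1,\dots,k$ with gradients $g_j=\nabla T_j(0)$, and points $p_1,\dots,p_k$ with $|p_j|\ge\lambda$ and directions $w_j=p_j/|p_j|$, such that:
\begin{itemize}
\item[(R1)] $|\sum_j\alpha_jg_j|\ge\lambda\max_j|\alpha_j|$ for all real $\alpha_j$.
\item[(R2)] Some $e_0=-\sum_ib_ig_i$ with $0\le b_i\le1/\lambda$ has $e_0\cdot w_j\ge1$ for all $j\le k$.
\item[(R3)] If $|x|<\lambda$ and $j\le k$, every ball $i\ne j$ with $T_i(x)\le0$ has $\nabla T_i(x)\cdot(p_j-x)\ge0$.
\end{itemize}
Every peak has rank $0$, with $e_0=0$ and $\lambda=1/2$, and by (R1) none has rank $d+1$. It therefore suffices to prove the following. A near seed at a good radius leads from rank $k$, with probability bounded below, either to a round domain or to rank $k+1$ with a constant depending only on $\lambda$ and $d$.

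Put $\beta=1/[128(1+d/\lambda)]$. Take $\epsilon$ small in terms of $\lambda$ and $d$, and then $\eta\le\beta\epsilon/2$. Far seeds play no role in $B(0,r)$ and are ignored. At the good radius $r$ let
\[
\ell=\epsilon r,\qquad\Gamma=\{x:e_0\cdot x\ge-|x|/8\},\qquad\delta=-\max\{T(x):x\in\Gamma,\ |x|=\ell\}.
\]
By Eq.~(\ref{good}), $\delta\ge r^2/2\ge9\ell^2$. For $j\le k$ we also have
\begin{equation}\label{taylor}
g_j\cdot x\le T_j(x)\le g_j\cdot x+|x|^2\qquad(|x|<1/2).
\end{equation}

If $\delta<\epsilon\ell$, let $x_0$ attain the maximum defining $\delta$, and let $x_1$ maximize $e_0\cdot x-|x-x_0|/2$ on $\{|x|\le2\ell,\ T\ge-\delta\}$. Equation (\ref{taylor}) gives $e_0\cdot x_1\le2d\delta/\lambda\le\ell/8$. Comparison with $x_0$ then gives $|x_1-x_0|\le\ell/2$. If $T_j(x_1)>-\delta$ for some $j\le k$, a short move towards $p_j$ would preserve $T\ge-\delta$ by (R3) and increase the maximized function by (R2). So $T_j(x_1)=-\delta$ for all $j\le k$, and $e_0\cdot x_1\ge0$ by Eq.~(\ref{taylor}). In this case set $\hat n=x_1/|x_1|$. If $\delta\ge\epsilon\ell$, let $\hat n$ be any unit vector.

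We require the near seed to fall at $y=-(r-\Delta)e$, where $e$ is the unit vector along $e_0+\chi$ for some $\chi$ with $|\chi-\hat n/16|\le1/32$. We take $0<\Delta<\epsilon\ell/2$ if $\delta\ge\epsilon\ell$, and $\beta\ell<\Delta<2\beta\ell$ otherwise. These positions fill a fraction of $B(0,3r)$ that is bounded below. By construction
\[
e\cdot w_j\ge\beta,\qquad e\cdot x\le-\beta|x|\ \mbox{ for }x\notin\Gamma,\qquad e\cdot x_1\ge2\beta\ell\ \mbox{ if }\delta<\epsilon\ell .
\]
For $|x|\le3\ell$ the function $T_*=-r+|x-y|$ of the new ball obeys
\[
0\le T_*(x)-(e\cdot x-\Delta)\le9\epsilon\ell,\qquad\nabla T_*(x)=e+O(\epsilon).
\]
Write $T'=\min(T,T_*)$.

Suppose first that $\delta\ge\epsilon\ell$. Then $T'(0)>-\epsilon\ell/2$, while $T'\le-\epsilon\ell$ on the sphere $|x|=\ell$, as is seen from $T$ inside $\Gamma$ and from $T_*$ outside. Up to the depth $-\epsilon\ell$, seeds fall in the domain of $0$ at a rate at most $C/(\mu\epsilon\ell)$ per unit depth. With probability at least $\exp[-C/(\mu\epsilon^2)]$ there is none. The domain then lies between $B(0,\epsilon\ell/2)$ and $B(0,\ell)$, and it is round if $f_0$ is small.

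Suppose now that $\delta<\epsilon\ell$. Then $T'(x_1)\ge-\delta$. On the sphere $|x|=2\ell$, concavity gives $T\le-2\delta+2\ell^2<-\delta$ inside $\Gamma$, and $T_*<-\delta$ outside. So $T'$ has a peak $z'$ with $|z'|<2\ell$ and $T'(z')\ge-\delta$. From $T_*(z')\ge-\delta$ we get $e\cdot z'\ge\beta\ell/2$. In particular $|z'|\ge\eta r$, and Eq.~(\ref{good}) gives $T'(z')\le-9\ell^2$. Give the new ball the label $k+1$ and set $p_{k+1}=0$.

We check the inequality in (R3) for $|x|<3\ell$ and $T_i(x)\le T'(z')$. For $j\le k$ it is inherited if the ball $i$ is old, and follows from $e\cdot w_j\ge\beta$ if it is new. For $j=k+1$ it follows from
\[
0\le T_i(0)\le T_i(x)-\nabla T_i(x)\cdot x+|x|^2 .
\]
Equation (\ref{sharp}) with $w=p_j-z'$ now shows that each ball $j\le k+1$ is active at $z'$. Hence Eq.~(\ref{taylor}) gives $|g_j\cdot z'|\le2\epsilon\ell$ for $j\le k$, and $w_{k+1}=-z'/|z'|$ satisfies
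\[
|g_j\cdot w_{k+1}|\le4\epsilon/\beta\quad(j\le k),\qquad e\cdot w_{k+1}\le-\beta/4 .
\]
With $A=\max_{j\le k}|\alpha_j|$, the length of $\sum_{j\le k}\alpha_jg_j+\alpha_*e$ is at least $\lambda A-|\alpha_*|$, and also at least $\beta|\alpha_*|/4-4d\epsilon A/\beta$. This gives (R1). For $b=8/\beta$, the vector $(2+b)e_0-be$ has scalar product at least $2-O(\epsilon)$ with each of $w_1,\dots,w_{k+1}$. This gives (R2). Both properties survive the $O(\epsilon)$ changes caused by using the actual gradients and directions at $z'$. Finally, the new unit of length $r+T'(z')$ lies in $[r/2,r]$, so the new constant depends only on $\lambda$ and $d$. This completes step {\it (b)}.

\medskip
{\it (c)} We now let a round domain forget its past. A {\it template} is a product of small boxes for the centres and radii of $k$ balls, the boxes for the centres being disjoint. We require that, for some $a>0$ and every configuration in it, the balls lie in $B(0,1)\setminus B(0,a)$ and the origin lies in a cavity. The uniform law on the template then defines a random cavity $H$, with $B(0,a)\subset H\subset B(0,1)$.

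Countably many translated and rescaled templates account for almost every cavity. Indeed, enclosure of a given rational point is monotone under a common increase of the radii. By Fubini's theorem, almost every enclosing configuration still encloses the point after a slight decrease of the radii, and hence after any small perturbation.

Fix a template. {\it Suppose that $D\supset B(x,3\xi)$ and $v(D)\le A\xi^{d+1}$. Then there is an event of probability at least $cA^{-k}$ on which the domain of $x$ becomes $x+\xi H$ within a time $C\xi^{-d}$. Conditionally on this event, $H$ has the template law.} We call this {\it planting} a copy of $H$.

For the proof, measure depth from the present moment. The line of $x$ meets attempts with intensity $dy\,du/v$. We can generate them from a unit Poisson process of points $(y,u,h)$, $h>0$, by accepting those with $h\le1/v$. As long as the domain contains $B(x,a\xi)$ we have $1/v(D)\le1/v\le h_0=C\xi^{-d-1}$. Require that $B(x,3\xi)\times[0,\xi]\times[0,h_0]$ contain exactly $k$ points, all with $h\le1/v(D)$, whose values of $(y-x)/\xi$ and $1-u/\xi$ are the centres and radii of a configuration in the template. This has probability at least $cA^{-k}$, and the configuration is then uniform. All $k$ points are accepted, and no other front enters $B(x,2\xi)$. At depth $\xi$, which is reached within the time $\xi h_0$, the domain is $x+\xi H$, as asserted.

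Together with {\it (b)}, this shows that a copy is planted in any cavity with probability at least some $p'>0$. A planting splits the domain, since it separates $x$ from the untransformed shell $\xi<|y-x|<2\xi$. By L\'evy's zero-one law, $N(t)\to\infty$ almost surely.

From now on the process starts from $H$ unless stated otherwise, and a bar denotes the mean. Define
\begin{equation}
\alpha=\limsup_{t\to\infty}\frac{\log\bar N(t)}{\log t}.
\end{equation}
Then $\alpha>0$. Indeed, choose $t_0$ with $p'\bar N(t_0)>1$. In each domain present at $t_0$, try once to plant a copy in its first round descendant. The mean number $m$ of copies remains above $1$ if we discard the trials that start after a large time $t_1$ or have $\xi$ below a small $\xi_1$. Repeat the rescaled construction in each copy. Generation $n$ is born by the time $C\xi_1^{-dn}$, and domains never die out. So $\bar N(C\xi_1^{-dn})\ge m^n$.

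\medskip
{\it (d)} We need two bounds on individual domains. {\it For each $\epsilon>0$, outside an event whose probability decays faster than any power of $t$, every domain at every time $s\ge t$ has volume at most $s^{-1+\epsilon}$, and its function $T$ has at most $s^\epsilon$ balls.} Phantoms are not counted here.

Outside such an event, a union bound over a grid and over dyadic times shows that each point of $B(0,1)$ is within $s^{-1/d+\epsilon}$ of an attempt made before $s/2$. A domain $D$ present at time $s$ has gained a depth of at least $v(D)s/2$ since then. So $v(D)s/2\le s^{-1/d+\epsilon}$, which gives the volume bound.

Using this bound with $\epsilon/2$ from the time $s^{\epsilon/2}$ on, the number of seeds in the line of a fixed point has integrated rate at most $Cs^{\epsilon/2}$ up to time $s$. By the exponential martingale inequality, this number exceeds $s^\epsilon/2$ with a probability smaller than any power of $1/s$. Integrating over the point and over $s$ bounds the mean number of seeds that fall in such lines. So, outside an event of the stated kind, no seed at a time $s\ge t^{\epsilon/2}$ raises the number of balls above $s^\epsilon$. The earlier seeds number $O(t^{\epsilon/2})$ in all. This proves the second bound.

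Let $S(t)$ be one plus the number of seeds up to time $t$. Domains with the same last seed share the same $T$ and contain distinct peaks. By Eq.~(\ref{bezout}), $N(t)$ is always bounded by a polynomial in the Poisson number of attempts in $B(0,1)$, so the exceptional events are negligible in means. We conclude that
\begin{equation}\label{cycle}
\bar N(t)\le t^{o(1)}\bar S(t),\qquad\bar S(t)=1+\int_0^t\bar\Phi(s)ds,\qquad t\bar\Phi(t)\le t^{o(1)}\bar N(t).
\end{equation}
Since $\alpha>0$, the functions $\bar S$ and $t\bar\Phi$ have the same upper growth exponent $\alpha\le1$ as $\bar N$.

Call a domain at time $t$ {\it large} if $|D|\ge t^{-1-\epsilon}$, and {\it small} otherwise. Put $\xi=t^{-1/d-3\epsilon}$. For large $t$, a large domain has gained a depth of at least $3\xi$ since $t/2$. Its $3\xi$-neighbourhood therefore lies in its ancestor at time $t/2$, whose volume is at most $2t^{-1+\epsilon}$. That neighbourhood has volume at least $c\xi^{d-1}{\rm diam}\,D$. Outside the exceptional event, we thus have
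\begin{equation}\label{diam}
{\rm diam}\,D\le t^{-1/d+3d\epsilon}\qquad\mbox{for every large domain.}
\end{equation}

\medskip
{\it (e)} We can now prove Eq.~(\ref{main}) with $d_f=d\alpha$, beginning with the lower bounds. Fix a small $\epsilon$ and a large $t$ with $t\bar\Phi(t)\ge t^{\alpha-\epsilon/3}$. Small domains contribute at most $t^{-\epsilon}\bar N(t)\le t^{\alpha-2\epsilon/3}$ to the left side, so large ones carry most of it. By {\it (d)}, at time $t/2$ there are on average at least $t^{\alpha-2\epsilon}$ domains that contain a ball of radius $3\xi$ and have volume at most $2t^{-1+\epsilon}$. In each of them try once to plant a copy of $H$ at scale $\xi$. Here $A\le t^{C\epsilon}$, so the mean number of copies is
\[
m\ge t^{\alpha-C\epsilon}\ge\xi^{-d_\epsilon},\qquad d_\epsilon=d\alpha-C'\epsilon .
\]

Repeating the rescaled construction in each copy gives a supercritical Galton-Watson process of finite variance. On survival, generation $n$ has $Z_n=m^{n+o(n)}$ members. They are disjoint copies of $H$ at scale $\xi^n$, born between the times $c\xi^{-dn}$ and $C\xi^{-dn}$, with constants depending on the fixed $t$. Hence
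\[
N(C\xi^{-dn})\ge Z_n,\qquad\Phi(c\xi^{-dn})\ge\omega(a\xi^n)^dZ_n .
\]
By monotonicity, $N(s)$ and $s\Phi(s)$ are at least $s^{d_\epsilon/d-o(1)}$ as $s\to\infty$.

Each infinite branch of the tree also determines a point of ${\cal R}$. Give two branches that separate after generation $n$ the distance $\xi^n$. By the theorem of Hawkes \cite{hawkes}, the set of branches has Hausdorff dimension $\log m/\log(1/\xi)$ almost surely on survival. A set of diameter at most $\xi^n$ meets only boundedly many members of generation $n$, since these have diameter at most $2\xi^n$ and contain disjoint balls of radius $a\xi^n$. Covers of ${\cal R}$ therefore yield comparable covers of the set of branches, and $\dim_H{\cal R}\ge d_\epsilon$.

These three lower bounds hold for a cavity as soon as they hold for one descendant. By {\it (c)}, their conditional probability given the past is bounded below at all times. L\'evy's zero-one law makes them almost sure, for {\it every} initial cavity. We then let $\epsilon\to0$.

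For the process started from $H$, the matching upper bounds on $N$ and $\Phi$ follow from those on the means, by Markov's inequality at dyadic times, the Borel-Cantelli lemma and monotonicity. Since the lower bounds from any one template apply to the cavities of any other, $\alpha$ does not depend on the template.

It remains to cover ${\cal R}$, and here the small domains need care because they may be long. Put $\epsilon'=\epsilon/(2d+2)$. Let ${\cal F}$ consist of the functions $T$ created by time $t$ that have at most $t^{\epsilon'}$ balls, together with those obtained from them by successive seeds of the following kind. The seed falls at a time $s>t$ in a small domain with at most $s^{\epsilon'}$ balls. By {\it (d)}, the restrictions on the number of balls are almost surely void for large $t$. By Eq.~(\ref{bezout}), one function receives such seeds at a rate at most $(2s^{\epsilon'})^{d+1}s^{-1-\epsilon}$, whose integral over $s>t$ is below $1/2$. The mean total number of peaks of functions in ${\cal F}$ is therefore at most
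\[
\bar S(t)\sum_{n\ge0}2^{-n}\big[2(t^{\epsilon'}+n)\big]^{d+1}\le t^{\alpha+\epsilon}.
\]
Almost surely this number is at most $t^{\alpha+2\epsilon}$ for all large dyadic $t$.

Take $x\in{\cal R}$. If its line never leaves the finite family ${\cal F}$, it receives finitely many seeds and shrinks to a peak, which must be $x$. Otherwise it leaves ${\cal F}$ through a seed in a large domain. That domain contains both $x$ and a peak of a function in ${\cal F}$, and it obeys Eq.~(\ref{diam}). Thus $t^{\alpha+2\epsilon}$ closed balls of radius $t^{-1/d+3d\epsilon}$ cover ${\cal R}$, and its upper box dimension is at most $d\alpha$. As templates account for almost every cavity, Eq.~(\ref{main}) is proved.

\medskip
{\it (f)} To finish Theorem 1 we must show that the decay exponent $\theta=1-\alpha$ is positive. We first bound the volume of M-phase lying close to a front.

Say that the ball $i$ {\it claims} $x\in M(t)$ if $T(x)=T_i(x)$ in the line of $x$. Since $T$ is $1$-Lipschitz, $T=T_i$ on the whole segment from $y_i$ to $x$, and this has been so since the birth of the ball. The front has therefore moved along this segment with the velocity of the line of $x$, and the part still ahead of it lies in the domain of $x$. In particular, the points claimed by $i$ on a half-line from $y_i$ form one segment, which starts at the front.

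If $R_i$ is the supremum of the distances from $y_i$ to points it claims, it follows that $\{x\in M(t):\rho\le\delta\}$ has volume at most $d\omega\delta\sum_iR_i^{d-1}$. A point claimed by a seed born at time $s$ is at least as close to it as to any earlier attempt. So $R_i$ is at most the radius of the Voronoi cell of $y_i$ among the attempts made during $(s/2,s)$. These attempts are independent of $M(s/2)$, which contains $y_i$. By scaling,
\begin{equation}\label{layer0}
\overline{|\{x\in M(t):\rho\le\delta\}|}\le C\delta\Big[k+\int_0^t\bar\Phi(s/2)s^{1/d-1}ds\Big],
\end{equation}
where $k$ counts the initial balls and $C$ depends only on $d$.

Suppose that $\theta<\theta'\le1/2d$, and let $L\ge2$ satisfy $L^{\theta'}\le2$. The function $t^{\theta'}\bar\Phi(t)$ is continuous and unbounded, so there are arbitrarily large times $t_*$ with
\begin{equation}\label{record}
\bar\Phi(s)\le(t_*/s)^{\theta'}\bar\Phi(t_*)\qquad(s\le t_*).
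\end{equation}
The term $k$ in Eq.~(\ref{layer0}) is negligible at such times, and we obtain
\begin{equation}\label{layer}
\overline{|\{x\in M(t):\rho\le\delta\}|}\le C\delta t^{1/d}\bar\Phi(t_*)\qquad(t_*/L\le t\le t_*).
\end{equation}

Take $L=2$. Then at least half of the mean volume has $\rho\ge ct^{-1/d}$, and so lies in domains with $|D|\ge c/t$. By the Brunn-Minkowski inequality, a domain loses volume at a rate at least $d\omega^{1/d}|D|^{1-1/d}v(D)=d\omega^{1/d}\mu|D|^2$. Hence $\bar\Phi(t_*/2)\ge(1+c\mu)\bar\Phi(t_*)$, and Eq.~(\ref{record}) forces $2^{\theta'}\ge1+c\mu$. We conclude that $\theta\ge c\min(\mu,1)>0$, which completes Theorem 1.

For $d=1$ we recover the value found in Ref.~\cite{hk}. As noted there, the mean of $\sum_D|D|^n$ is conserved when $n$ is the positive root of $(n+1)(1+2\mu n)=2$. The bound $|D|\le t^{-1+o(1)}$ then gives $\bar N\ge t^{n-o(1)}$ and $\bar\Phi\le t^{n-1+o(1)}$. So $d_f=n$, and $1-d_f\sim4\mu$ as $\mu\to0$.

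\medskip
{\it (g)} From here on $d\ge2$, and constants do not depend on $\mu$. We need to know that balls of small total volume cannot break up a domain, even when their radii depend on the positions of the seeds.

Given a ball $B$, a {\it profile} is a nonincreasing function $R(s)\ge0$ of bounded support, no larger than the radius of $B$, with $\int_0^\infty R^d\,ds\le c_0$. Remove from $B$ the closed ball of radius $R(s)$ around each attempt $(y,s)$ with $R(s)>0$. {\it For each $\gamma>0$ there is $c_0>0$ such that, with probability at least $1-\gamma$, every profile leaves a component of volume at least $(1-\gamma)|B|$. For a fixed profile, the centre of $B$ lies in such a component with probability at least $1-2\gamma$.}

The proof uses Gou\'er\'e's recursion \cite{gouere}, made uniform in the profile. By scaling let $B$ have radius $1$, and put $\ell_n=10^{-n}$ for $n\ge0$. Define
\[
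\nu_n=\ell_n^d\,|\{s:R(s)>\ell_{n+1}\}|,\qquad\tilde\nu_n=\sum_{j\ge0}2^{-j}\nu_{n+j}.
\]
Then $\sum_n\tilde\nu_n\le\nu_*$, where $\nu_*=Cc_0$. For $\nu>0$ let $O_n(\nu)$ consist, for all $j\ge0$, of the closed balls of radius $\ell_{n+j}$ around the attempts made by the time $\min(\nu_*,2^j\nu)\ell_{n+j}^{-d}$. Every removed ball of radius at most $\ell_n$ lies in a ball of $O_n(\tilde\nu_n)$.

Let $A_n(x,\nu)$ be the event that finitely many balls of $O_n(\nu)$ connect the spheres of radii $\ell_n$ and $2\ell_n$ about $x$. It depends only on attempts within $3\ell_n$ of $x$, and its probability $\pi(\nu)$ does not depend on $n$ or $x$. If it occurs without a ball of radius $\ell_n$, then $A_{n+1}(\cdot,2\nu)$ occurs at some point of a fixed $\ell_{n+1}$-net on each of the two spheres. Two such events are independent, so
\[
\pi(\nu)\le C\min(\nu,\nu_*)+C\pi(2\nu)^2 .
\]
Keep only the levels $j<J$, use induction on $J$, and let $J\to\infty$. For small $\nu_*$ this gives $\pi(\nu)\le2C\min(\nu,\nu_*)$.

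Consider the connected clusters $K$ of removed balls that meet $B$. Call $x\in B$ {\it exposed} if ${\rm dist}(x,K)\le{\rm diam}\,K$ for some $K$. No single cluster separates two unexposed points in $B$, because it lies in a ball containing neither, and $B$ minus a ball is connected for $d\ge2$. Finitely many disjoint closed sets, none of which separates two points of $B$, do not separate them jointly (the Phragm\'en-Brouwer property \cite{wilder}). So all unexposed points lie in one component.

Given $K$, let $n\ge0$ be the least integer such that $K$ has diameter above $2\ell_n$ or includes a ball of radius above $\ell_{n+1}$. Then ${\rm diam}\,K\le20\ell_n$, and $K$ lies in a connected finite union of balls of $O_n(\tilde\nu_n)$ of diameter at least $2\ell_n$. If $K$ exposes $x$, the event $A_n(x',\tilde\nu_n)$ therefore occurs at some point $x'$ of a fixed $\ell_n/2$-net within $100\ell_n$ of $x$. For a fixed profile, the centre is thus exposed with probability at most $C\nu_*$.

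Let $Y_n(\nu)$ be the volume of those $x\in B$ for which $A_n(x',\nu)$ occurs at such an $x'$. It increases with $\nu$, its mean is at most $C\nu$, and by the finite range of dependence its variance is at most $C\nu\ell_n^d$. Rounding each $\tilde\nu_n$ up to a value $2^{-i}\nu_*$, we see that for every profile the exposed volume is at most
\[
C\nu_*+\sum_{n,i\ge0}\big|Y_n(2^{-i}\nu_*)-\bar Y_n(2^{-i}\nu_*)\big| .
\]
This bound does not involve the profile, and its mean is $O(\sqrt{\nu_*})$. Markov's inequality finishes the argument.

\medskip
{\it (h)} We finally prove Theorem 2, starting with the upper bound on $\theta=(d-d_f)/d$. Fix a template, and say that $x$ is {\it caged} at scale $\ell$ if its domain lies between $B(x,a\ell/4)$ and $B(x,\ell)$. Put $\xi=c_1\mu^{1/(d+1)}$ with $c_1$ small. We show that a point caged at scale $1$ is later caged at scale $\xi$ with probability at least some $p_1>0$ independent of $\mu$.

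Use the points $(y,u,h)$ of {\it (c)}. Let $B=B(x,a/8)$, and let $h_1=C/\mu$ be the value of $1/v$ for a domain of volume $|B|/2$. The points with $u\le\xi$ and $h\le h_1$ have spatial density $\xi h_1$. Giving each the radius $3\xi$ amounts to a fixed profile with $\int R^d=Cc_1^{d+1}$. By {\it (g)}, with probability at least $1/2$ the centre $x$ lies in a component $G$ of volume at least $3|B|/4$. On this event none of these points is within $3\xi$ of $x$. Require instead that this region contain exactly the $k$ planting points of {\it (c)}. As $v(D)\le C\mu$, the probability is multiplied by at least $(c\xi^{d+1}/\mu)^k$, which is a constant.

The set $G'$ obtained by deleting the closure of $B(x,\xi)$ from $G\cup B(x,2\xi)$ is connected and has volume at least $|B|/2$. While it belongs to the domain of $x$, only points with $h\le h_1$ are accepted, so no front touches $G'$ or $B(x,a\xi)$ up to depth $\xi$. By that depth the planted balls separate $x$ from $G'$. At the moment of separation $x$ is caged at scale $\xi$, as claimed.

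The points of $B(0,a/2)$ start caged at scale $2$, so each is later caged at scale $\ell=2\xi^n$ with probability at least $p_1^n$. It then survives for a further time $\ell^{-d}$ if no attempt falls in $B(x,\ell)$, since the fronts advance by only $C\mu\ell$. Thus $\bar\Phi(\ell^{-d})\ge cp_1^n$, which gives $\theta\le C/\log(1/\mu)$.

For the lower bound we must convert velocity into lost volume. Call $x$ {\it regular} at time $t$ if $B(x,t^{-1/d})$ receives an attempt during $(t/4,t/2)$ and none during $[t/2,t]$. This has a probability $q_0>0$ depending only on $d$. {\it Let $G\subset M(t)$ consist of regular points whose domains have $v\ge\kappa t^{-1-1/d}$, where $\kappa\le1$. Then a volume of at least}
\begin{equation}\label{sweep}
c\kappa^d|G|
\end{equation}
{\it is transformed during $(t/2,t]$ within a distance $2t^{-1/d}$ of $G$.}

Indeed, put $\ell=t^{-1/d}$. A point of $G$ has $\rho\le\ell$. It is claimed by a ball born before $t/2$, since a younger one would have to be centred in $B(x,\ell)$. On the corresponding half-line the front has advanced by at least $\kappa\ell/2$ since $t/2$, and is now at a radius $R\ge\kappa\ell/2$. Per unit solid angle, $G$ occupies at most $\ell(R+\ell)^{d-1}$, while the last stretch of length $\kappa\ell/2$ behind the front occupies at least $\kappa\ell R^{d-1}/2d$. The second quantity is at least $c\kappa^d$ times the first. Regions swept by different balls overlap only in the null sets $\{T_i=T_j\}$, so Eq.~(\ref{sweep}) follows.

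Now suppose that $\theta<\theta'=\zeta/\log L$, where $L=4/\mu$. Take a large $t_*$ as in Eq.~(\ref{record}), and rescale so that $t_*=1/\mu$. With $V=\bar\Phi(t_*)$, the mean volume lost during $[1/4,1/\mu]$ is then at most $2\zeta V$. We shall choose constants $\delta,t_0,\kappa_0,\zeta$, in this order, and reach a contradiction for all small $\mu$.

Regularity at time $1$ is independent of $M(1/4)$, so the regular points of $M(1)$ have mean volume at least $(q_0-2\zeta)V$. By Eq.~(\ref{layer}), those with $\rho\le2\delta$ account for at most $q_0V/4$ if $\delta$ is small. By Eq.~(\ref{sweep}), those with $v>\kappa_0$ account for at most $C\kappa_0^{-d}\zeta V$. For small $\zeta$, the set $U$ of points of $M(1)$ with $\rho>2\delta$ and $v\le\kappa_0$ therefore has mean volume at least $q_0V/2$.

Fix $x\in U$ and let $B=B(x,\delta)$. With conditional probability at least $1/2$, the attempts after time $1$ have two properties. They satisfy the conclusion of {\it (g)} for all profiles, with $\gamma=q_0/4$. Also, at every dyadic time $t\ge t_0$ the regular points fill at least a fraction $q_0/2$ of $B$. The second property follows from Chebyshev's inequality for large $t_0$, since that fraction has variance $O(1/t)$.

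On this event follow the line that holds more than half of $B$. Let $v(s)$ be its velocity and $J(t)=\int_1^t(sv(s))^d\,ds$. At time $t$ it assigns the radius $R(s)=\int_s^tv$ to an attempt made at time $s>1$. Hardy's inequality gives
\[
\int_1^tR(s)^d\,ds\le d^dJ(t).
\]
Let $c_2<c_0/d^d$ be a small constant. While $J\le c_2$, monotonicity of $v$ gives $v(s)\le\min(\kappa_0,s^{-1-1/d})$. The depth gained is then $O(\kappa_0^{1/(d+1)})$, which is below $\delta/2$ for small $\kappa_0$. So the old fronts stay out of $B$, and even a slight enlargement of $R$ and of its support is a profile. The large component left by this enlarged profile meets our line at all earlier times, hence lies in it, and it stays within one domain a little beyond $t$. The line therefore continues, holding a fraction at least $1-\gamma$ of $B$, until $J$ reaches $c_2$.

Meanwhile $v\ge c\mu$ by Eq.~(\ref{law}), so $J(t)\ge c\mu^d(t^{d+1}-1)$. For small $\mu$, the value $c_2$ is thus reached at a time $t_1<1/\mu$. Put $\kappa_n=2^{n(1+1/d)}v(2^n)\le1$ for $2\le2^n\le t_1$. Monotonicity of $v$ gives
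\[
c_2=J(t_1)\le C\kappa_0^dt_0^{d+1}+2^d\sum_{t_0\le2^n\le t_1}\kappa_n^d ,
\]
and the first term is below $c_2/2$ for small $\kappa_0$. At each time $2^n$ in the sum, our line contains regular points of $B$ of volume at least $q_0|B|/4$. Summing Eq.~(\ref{sweep}) over these times, with $2t_0^{-1/d}<\delta$, shows that a volume at least $c$ is lost in $B(x,2\delta)$ during $[1,1/\mu]$.

Integrating over $x\in U$ and taking means, the total loss in this period is at least $c'V$, with $c'$ independent of $\zeta$ and $\mu$. This contradicts the bound $2\zeta V$ when $\zeta$ is small. Hence $\theta\ge\zeta/\log(4/\mu)$, and Theorem 2 is proved.

\medskip
To summarize, the velocity $v=\mu x/\tau$ produces a power-law decay and a fractal residue in every dimension and for every value of $\mu$. The relation of Hassan and Kurths becomes $\theta=1-d_f/d$. It holds in individual samples, and $d_f$ is the Hausdorff dimension of the set that survives. The mean domain size $(\Phi/N)^{1/d}$ decays as $t^{-1/d+o(1)}$ whatever the value of $\mu$. These are statements about exponents. For $d\ge2$ we have not obtained a closed formula for $d_f$, an amplitude for the decay, or a scaling function for the domain sizes.

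We close with the physical meaning of Theorem 2. On the line a single seed cuts a domain at no cost in volume, so slow growth consumes very little. In higher dimensions a domain of typical shape breaks up only after many grains have merged, and by then a fixed fraction of it is gone, however slowly they grow. The decay exponent in a film or a bulk sample therefore vanishes only logarithmically with the growth coefficient, an effect that the one-dimensional theory does not show.

\end{document}
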